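# A short proof that Betti numbers determine the generalized weights of a code over a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorla and Ravagnani proved that the generalized weights of a code over a finite commutative ring, taken with respect to a modular support, are the minimal shifts in the minimal free resolution of an associated monomial ideal. They assume that the ring is a principal ideal ring or that the code is annihilated by the Jacobson radical. We give a short proof directly from the definitions. It yields a multigraded refinement and shows that the formula for the weights needs neither assumption.

## 1. Statements

We use the definitions of [GR]. Let $R=R_1\times\dots\times R_\ell$ be a finite commutative ring, where $R_j$ is local with maximal ideal $\mathfrak m_j$. Its Jacobson radical is $J=\mathfrak m_1\times\dots\times\mathfrak m_\ell$. A *code* is a submodule $C=C_1\times\dots\times C_\ell$ of $R^n$. Put $M(C)=\sum_j\mu(C_j)$, where $\mu$ denotes the least number of generators.

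Order $\mathbb N^u$ coordinatewise, with join $\vee$ and meet $\wedge$, and write $|a|=\sum_i a_i$. A *modular support* is a map $\sigma:R^n\to\mathbb N^u$ with the following properties.

- **(P1)** $\sigma(v)=0$ if and only if $v=0$.
- **(P2)** $\sigma(\lambda v)\le\sigma(v)$ for all $\lambda\in R$.
- **(P3)** $\sigma(v+w)\le\sigma(v)\vee\sigma(w)$.
- **(P⋆)** If $0<\sigma(v)_i\le\sigma(w)_i$, then $\sigma(v+\lambda w)_i<\sigma(v)_i$ for some $\lambda\in R$.

Fix such a $\sigma$. Applying (P⋆) repeatedly with the same $w$ gives:

- **(E)** If $\sigma(v)_i\le\sigma(w)_i$, then $\sigma(v+\lambda w)_i=0$ for some $\lambda\in R$.

Call a list of codewords *irredundant* if no member lies in the span of the others, that is, if it is an inclusion-minimal generating set of its span. In particular, its members are nonzero. For a code $D$, put $\sigma(D)=\bigvee_{v\in D}\sigma(v)$. The *$r$-th generalized weight* of $C$ is
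$$
d_r(C)=\min\{|\sigma(D)| : D\subseteq C\text{ is spanned by an irredundant list of length at least } r\}.
$$
In [GR] this is defined for $1\le r\le M(C)$. We use the same formula for all $r\ge1$, with $\min\emptyset=\infty$.

Let $K$ be any field, let $S=K[x_1,\dots,x_u]$, and let
$$
I_C=(x^{\sigma(v)} : 0\ne v\in C)\subseteq S .
$$
Let $(F,\partial)$ be the minimal $\mathbb N^u$-graded free resolution of $S/I_C$, with $F_0=S$. Fix a homogeneous basis of each $F_r$. The *minimal shift* of $F_r$ is
$$
b_r(C)=\min\{|\deg e| : e\text{ is a basis element of }F_r\}.
$$

**Theorem 1** ([GR, Theorem 4.4]). *Suppose that $JC=0$ or that $R$ is a principal ideal ring. Then $\operatorname{pd}(S/I_C)=M(C)$, and $d_r(C)=b_r(C)$ for $1\le r\le M(C)$. In particular, the graded Betti numbers of $S/I_C$ determine $M(C)$ and the generalized weights of $C$.*

For $a\in\mathbb N^u$, put
$$
C[a]=\{v\in C:\sigma(v)\le a\}.
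$$
This is a subcode by (P2) and (P3). We deduce Theorem 1 from the following statement, which needs no further hypothesis on $R$ or $C$.

**Theorem 2.** *For every code $C$, every $a\in\mathbb N^u$ and every $r\ge1$, the following are equivalent.*

1. *$F_r$ has a basis element of degree $\le a$.*
2. *$C[a]$ contains a direct sum of $r$ nonzero submodules.*
3. *$C[a]$ contains an irredundant list of length $r$.*

*Consequently, $d_r(C)=b_r(C)$ for all $r\ge1$.*

## 2. Previous work and what is new

For the Hamming support over a field, Theorem 1 is due to Johnsen and Verdure [JV], who proved it for all matroids. Their proof uses Hochster's formula, the homology of matroid complexes, and a nonvanishing criterion for their Euler characteristics. Explicit minimal resolutions of matroid ideals are constructed in [NPS] and, more recently, in [MN, Po]. Over rings, Gorla and Salizzoni [GS] recover generalized weights from a different object, a latroid.

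The only earlier proof of the full Theorem 1 that I know is the one in [GR]. It first develops a structure theory:

- decompositions of generating sets and of supports along the local factors of $R$ (Theorems 1.8 and 2.23);
- a description of the minimal codewords, and the fact that they generate the socle (Theorems 3.4 and 3.5);
- reduced echelon systems of minimal codewords attaining the weights (Proposition 3.8 and Theorem 3.12);
- strict monotonicity of the weights (Theorem 3.16).

It then tracks cancellations in the Taylor complex to show that a summand of the right degree survives.

**What is new.** The proof below uses none of this structure theory, no Taylor complex, no matroids and no simplicial homology. Two observations replace them.

- Gaussian elimination preserves irredundancy over any ring. It therefore applies directly to the lists in the definition of $d_r$.
- No particular syzygy has to be exhibited. It suffices to show that the resolution belonging to $C[a]$ has length at least $r$, and one monomial certifies this.

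To my knowledge, Theorem 2 is also new in this generality. It removes the hypothesis of Theorem 1 from the formula $d_r=b_r$. Section 4 shows that the hypothesis cannot be removed from the formula $\operatorname{pd}(S/I_C)=M(C)$.

**Credit.** The ideas about monomial ideals are known, and we prove what we need of them. Lemma 3 is the restriction lemma of [GHP, HHZ]. The implication (1)⇒(2) is a version of Phan's bound on projective dimension by the height of the lcm-lattice; see [DM, Lemma 4.4]. The Koszul argument in (3)⇒(1) is a classical way to bound projective dimension below by codimension. Dorang and McCullough [DM, Lemma 4.5] combine these two bounds to show that an ideal attached to a subspace lattice is Cohen–Macaulay. Elimination by means of (E) appears in [GR, Proposition 3.8] for codes annihilated by $J$.

## 3. Proofs

Besides Nakayama's lemma and the notion of length of a module, we use three textbook facts [E, MS].

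- Minimal multigraded free resolutions exist, and their ranks depend only on the module resolved. *Minimal* means that $\partial F_{r+1}\subseteq\mathfrak nF_r$ for all $r$, where $\mathfrak n=(x_1,\dots,x_u)$.
- The Koszul complex on a set of variables resolves the quotient of $S$ by those variables.
- $\operatorname{Tor}$ can be computed from a free resolution of either argument.

Let $F_r[a]\subseteq F_r$ be the free submodule spanned by the basis elements of degree $\le a$. Condition (1) says that $F_r[a]\ne0$.

**Lemma 3.** *$F[a]$ is a minimal free resolution of $S/I_{C[a]}$.*

*Proof.* Since $\partial$ preserves degrees, $\partial e$ involves only basis elements of degree $\le\deg e$. So $F[a]$ is a subcomplex of $F$, and it inherits minimality.

Fix $b\in\mathbb N^u$ and put $c=a\wedge b$. The degree-$b$ part of $F[a]$ has the $K$-basis $\{x^{b-\deg e}e:\deg e\le c\}$. Hence multiplication by $x^{b-c}$ is an isomorphism of complexes from the degree-$c$ part of $F$ to the degree-$b$ part of $F[a]$. It follows that $F[a]$ is exact in positive homological degrees, and that
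$$
x^b\in\partial F_1[a]\iff x^c\in I_C\iff x^b\in I_{C[a]}.
$$
For the second equivalence, both sides say that some nonzero $v\in C$ has $\sigma(v)\le a\wedge b$. ∎

### Proof of Theorem 2

**(1)⇒(2).** We use induction on $r$, for all $a$ at once. Let $e$ be a basis element of $F_r[a]$. Then $\partial e\ne0$, since otherwise $e\in\partial F_{r+1}\subseteq\mathfrak nF_r$. So some basis element of $F_{r-1}$, say of degree $b$, occurs in $\partial e$. Its coefficient lies in $\mathfrak n$, so $b\le\deg e\le a$ and $b\ne\deg e$. By induction, $C[b]$ contains a direct sum $W$ of $r-1$ nonzero submodules. (If $r=1$, take $W=0$.)

The basis of $F_r[b]$ is contained in that of $F_r[a]$ and omits $e$, so the two ranks differ. By Lemma 3, the inclusion $I_{C[b]}\subseteq I_{C[a]}$ is therefore strict. Choose a nonzero $v\in C[a]$ with $x^{\sigma(v)}\notin I_{C[b]}$.

For every nonzero $w\in Rv$, the monomial $x^{\sigma(w)}$ divides $x^{\sigma(v)}$ by (P2), so $w\notin C[b]$. Thus $W\cap Rv=0$, and $W\oplus Rv\subseteq C[a]$ is the required sum.

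**(2)⇒(3).** Choose one nonzero element from each summand.

**(3)⇒(1).** Put $I=I_{C[a]}$, which is a proper ideal by (P1). For a monomial $m\notin I$, let
$$
T(m)=\{i : x_im\in I\}.
$$
Choose $m\notin I$ so that $T=T(m)$ has the largest possible size $t$.

*We claim that $t\ge r$.* Let $v_1,\dots,v_s$ be an irredundant list in $C[a]$ with $s\ge2$, and let $i$ be any coordinate. Reorder the list so that $\sigma(v_s)_i$ is largest. By (E), there are codewords
$$
v_k'=v_k+\lambda_kv_s\in C[a]\qquad(1\le k<s)
$$
with $\sigma(v'_k)_i=0$. They are irredundant, because an expression for $v'_k$ in terms of the other $v'_h$ would express $v_k$ in terms of the other $v_h$. By (P2) and (P3), a coordinate of $\sigma$ that vanishes on the whole old list also vanishes on the new one. So we can clear one more coordinate at the cost of one codeword.

Suppose that $t<r$. Starting from the list in (3), clear all the coordinates in $T$. This leaves a nonzero $v\in C[a]$ such that $x^{\sigma(v)}$ involves no $x_i$ with $i\in T$. Pass from $m\notin I$ to $mx^{\sigma(v)}\in I$ by multiplying by one variable at a time. At some step we have a multiple $m'\notin I$ of $m$ and an index $j\notin T$ with $x_jm'\in I$. Then $T(m')\supseteq T\cup\{j\}$, contrary to the choice of $m$. This proves the claim.

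Now let $P=(x_i:i\in T)$. The Koszul resolution of $S/P$ has length $t$, and its last map $S\to S^t$ has the entries $\pm x_i$ for $i\in T$. Hence
$$
\operatorname{Tor}^S_t(S/I,S/P)\cong\{f\in S/I: Pf=0\}.
$$
The right side contains the nonzero class of $m$. So every free resolution of $S/I$ has length at least $t\ge r$. If $F_r[a]$ were zero, then by Lemma 3 the terms $F_0[a],\dots,F_{r-1}[a]$ would form a shorter one. Thus $F_r[a]\ne0$.

**The formula $d_r(C)=b_r(C)$.** By definition, $b_r(C)$ is the least $|a|$ for which (1) holds. Likewise, $d_r(C)$ is the least $|a|$ for which (3) holds. Indeed, if $D$ occurs in the definition of $d_r(C)$, then (3) holds for $a=\sigma(D)$. Conversely, a list as in (3) spans such a subcode $D$ with $\sigma(D)\le a$. Since (1) and (3) are equivalent, the two minima agree. ∎

### Proof of Theorem 1

Only the projective dimension remains. By Theorem 2 with $a$ large, $\operatorname{pd}(S/I_C)$ is the largest number of nonzero summands in a direct sum contained in $C$.

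Every nonzero submodule of the finite module $C$ contains a simple submodule. Every simple submodule lies in the socle $0:_CJ=\prod_j(0:_{C_j}\mathfrak m_j)$, which is itself a direct sum of simple modules. So the largest number of summands is the length of the socle. Writing $k_j=R_j/\mathfrak m_j$, we get
$$
\operatorname{pd}(S/I_C)=\sum_j\dim_{k_j}(0:_{C_j}\mathfrak m_j). \tag{$*$}
$$
On the other hand, Nakayama's lemma gives
$$
M(C)=\sum_j\dim_{k_j}(C_j/\mathfrak m_jC_j).
$$
Compare the $j$-th vector spaces in the two sums. If $JC=0$, both are $C_j$. If $R$ is a principal ideal ring, write $\mathfrak m_j=(\alpha_j)$. The two spaces are then the kernel and the cokernel of multiplication by $\alpha_j$ on the finite group $C_j$, so they have the same cardinality. In both cases $\operatorname{pd}(S/I_C)=M(C)$. ∎

## 4. The role of the hypothesis

The hypothesis of Theorem 1 was used only in the last paragraph, so $(*)$ holds for every code. The union of smallest generating sets of the factors $C_j$ is irredundant, so Theorem 2 also gives $M(C)\le\operatorname{pd}(S/I_C)$ for every code. This inequality can be strict.

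**Example.** Let $R=\mathbb F_2[y,z]/(y,z)^2$ and $C=R$. Define
$$
\sigma(\alpha y+\beta z)=(\alpha,\beta)\quad\text{for }\alpha,\beta\in\{0,1\},\qquad \sigma(v)=(2,2)\quad\text{for every unit }v.
$$
Properties (P1) and (P3) are immediate. Property (P2) holds because every multiple of a nonunit $v$ is $v$ or $0$. In (P⋆), take $\lambda=-vw^{-1}$ if $w$ is a unit, and $\lambda=1$ otherwise. So $\sigma$ is a modular support.

Here $I_C=(x_1,x_2)$, so $\operatorname{pd}(S/I_C)=2$, whereas $M(C)=1$. The minimal shifts $1$ and $2$ still equal $d_1(C)$ and $d_2(C)$, which are attained by the subcodes $(y)$ and $(y,z)$.
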